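# Bricks of every infinite dimension over τ-tilting infinite algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sentieri proved that a τ-tilting infinite algebra Λ has an infinite-dimensional brick. We prove, over an arbitrary field k, that there is a finite extension K/k such that the module category of every K-algebra embeds fully faithfully and exactly into Mod Λ. In particular, for every infinite cardinal κ, the algebra Λ has $|k|^\kappa$ pairwise Hom-orthogonal bricks of dimension κ, which is the largest possible number. For algebras with two simple modules we also prove Demonet's conjecture and, over an algebraically closed field, the generic brick conjecture.

## 1. Introduction

Let Λ be a finite-dimensional algebra over a field k. A *brick* is a module, of any dimension, whose endomorphism ring is a division ring. A *semibrick* is a set of pairwise Hom-orthogonal bricks. A brick is *generic* if it is infinite-dimensional but has finite length over its endomorphism ring.

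### Previous results

By Demonet–Iyama–Jasso [DIJ], Λ is τ-tilting infinite if and only if it has infinitely many finite-dimensional bricks. Sentieri [Se] proved that this holds if and only if Λ has an infinite-dimensional brick. His theorem provides one brick, and prescribes neither its dimension nor its endomorphism ring. There has been further work in two directions.

*Large modules.* Full embeddings of large wild module categories are known for special classes. Ringel treated tame hereditary algebras [Ri2]. Simson treated fully wild algebras and, over algebraically closed fields, representation-infinite loop-finite or strongly simply connected algebras; see [Si] and the survey in [En, §1.4]. Enomoto [En] recently proved the third Brauer–Thrall conjecture over algebraically closed fields: a representation-infinite algebra has $2^\kappa$ indecomposables of each infinite dimension κ. His functors need not be full, and the resulting modules need not be bricks.

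*Generic bricks.* Mousavand and Paquette conjectured that Sentieri's brick can be chosen generic. Schlegel [Sc, Theorem D] proved this over algebraically closed fields when the Krull–Gabriel dimension is defined. Over such fields, Mousavand and Paquette [MP] proved that an algebra which is not E-finite has infinitely many stable modules of one dimension. Demonet's conjecture, that every E-finite algebra is τ-tilting finite, is open; see [MP].

### New results

**Theorem A.** *Let Λ be a τ-tilting infinite algebra over an arbitrary field k. There is a finite field extension K/k with the following property. For every infinite cardinal κ and every K-algebra R generated by at most κ elements, there is a fully faithful exact k-linear functor*
$$\Phi:\operatorname{Mod}R\longrightarrow\operatorname{Mod}\Lambda$$
*such that $\dim_k\Phi(U)=\max(\kappa,\dim_kU)$ for all $U\neq0$.*

Of course K = k when k is algebraically closed.

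**Corollary B.** *Fix any infinite cardinal κ. The following are equivalent.*

1. *Λ is τ-tilting infinite.*
2. *Λ has a brick of dimension κ.*
3. *Λ has a semibrick of $|k|^\kappa$ bricks of dimension κ, each with endomorphism ring a finite field extension of k.*
4. *For some finite extension K/k, every K-algebra is the endomorphism algebra of a Λ-module.*
5. *No cardinal bounds the number of torsion classes in Mod Λ.*

There are at most $|k|^\kappa$ modules of dimension κ up to isomorphism, so (3) is optimal. This is the brick version of the third Brauer–Thrall conjecture, with no restriction on the algebra or the field.

**Theorem C.** *A τ-tilting infinite algebra with two simple modules is not E-finite. If k is algebraically closed, it has a generic brick and infinitely many modules of one dimension that are stable for a common weight.*

We do not settle Demonet's conjecture or the generic brick conjecture for three or more simple modules. Theorem A depends on neither.

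The proof of Theorem A goes through the following notion.

**Definition.** A *large pair* is a pair (M, M′) of Hom-orthogonal bricks of at most countable dimension, with finite-dimensional endomorphism algebras, such that $\operatorname{Ext}^1_\Lambda(M,M')$ is infinite-dimensional.

Sections 3 and 4 construct a large pair when Λ is not E-finite. Section 5 constructs one when Λ is E-finite and τ-tilting infinite, using Diophantine approximation of an irrational weight. That section is what makes the theorem independent of Demonet's conjecture. Section 6 turns a large pair into the embeddings, and Section 7 proves Theorem C.

## 2. Conventions and quoted results

Modules are left modules, $\dim=\dim_k$, and $\hom(X,Y)=\dim\operatorname{Hom}_\Lambda(X,Y)$.

### Weights

A *weight* is an element of $\Theta=\operatorname{Hom}(K_0(\operatorname{mod}\Lambda),\mathbb R)$. A finitely generated projective P defines the weight $[P]=\hom(P,-)$. These weights generate a full lattice $\Gamma\subset\Theta$, which contains $\dim=[\Lambda]$. We use the norm
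$$|\theta|=\max_{S\text{ simple}}|\theta(S)|/\dim S,$$
so that $|\theta(X)|\le|\theta|\dim X$.

For a weight θ, define four classes in mod Λ:

- $\mathcal T_\theta$, respectively $\overline{\mathcal T}_\theta$: every nonzero quotient Q has θ(Q) > 0, respectively θ(Q) ≥ 0.
- $\mathcal F_\theta$, respectively $\overline{\mathcal F}_\theta$: every nonzero submodule Y has θ(Y) < 0, respectively θ(Y) ≤ 0.

Both $(\overline{\mathcal T}_\theta,\mathcal F_\theta)$ and $(\mathcal T_\theta,\overline{\mathcal F}_\theta)$ are torsion pairs [BKT]. The modules in $\overline{\mathcal T}_\theta\cap\overline{\mathcal F}_\theta$ are *θ-semistable*. They form an abelian length category [Ki]. Its simple objects are the *θ-stable* modules: those X ≠ 0 with θ(X) = 0 and θ(Y) < 0 for all $0\ne Y\subsetneq X$.

### Presentations

Let $f:P_1\to P_0$ be a map of finitely generated projectives. Its *class* is $g=[P_0]-[P_1]$. Put $M_f=\operatorname{coker}f$ and $N_f=\ker\nu f$, where ν is the Nakayama functor. The exact sequence
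$$0\to\operatorname{Hom}(M_f,X)\to\operatorname{Hom}(P_0,X)\to\operatorname{Hom}(P_1,X)\to\operatorname{Hom}(X,N_f)^*\to0$$
gives, for X in mod Λ,
$$g(X)=\hom(M_f,X)-\hom(X,N_f).\tag{1}$$

Call f *rigid* if $\operatorname{Hom}(M_f,N_f)=0$. This means that f is a two-term presilting complex. Equivalently, every map $P_1\to P_0$ has the form $af+fb$. Formula (1) gives
$$f\text{ is rigid}\iff M_f\in\mathcal T_g\text{ and }N_f\in\mathcal F_g.\tag{2}$$
For rigid f it also gives $\overline{\mathcal T}_g=\{X:\operatorname{Hom}(X,N_f)=0\}$.

The algebra is *E-finite* if every space $\operatorname{Hom}(P_1,P_0)$ contains a rigid map. A weight *lies in the g-fan* if it is a nonnegative combination of classes of maps $f_1,\dots,f_r$ with $\operatorname{Hom}(M_{f_i},N_{f_j})=0$ for all i, j.

### Quoted results

The following hold over any field.

**(Q1)** If every weight lies in the g-fan, then Λ is τ-tilting finite [As, Theorem 1.6].

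**(Q2)** Let f be rigid. The Happel–Reiten–Smalø heart of the torsion pair with torsion class $\{X:\operatorname{Hom}(X,N_f)=0\}$ is a length category. It is equivalent to mod End(T), where T is the Bongartz completion of f [AIR, KY].

**(Q3)** For every field K and infinite cardinal κ, there is a K-vector space of dimension κ with finitely many linear operators whose common commutant is K. Indeed, Göbel and Simson [GS, Theorem 1.2] construct a Kronecker module of dimension κ with endomorphism ring K. Take its total space, the two arrows and a vertex idempotent. The statement also follows from [GM].

## 3. A dichotomy

For algebraically closed k, the next result is due to Mousavand and Paquette [MP, Theorem A]. We adapt their incidence argument and add descent to arbitrary fields.

**Proposition 3.1.** *If Λ is not E-finite, then for some θ ∈ Γ there are infinitely many non-isomorphic θ-stable modules. If k is algebraically closed, they can be chosen of equal dimension.*

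*Proof.* A bar denotes extension of scalars to an algebraic closure $\bar k$. Elements of Γ define weights on $\bar\Lambda$-modules via $P\mapsto\bar P$. These weights are invariant under twisting by $\operatorname{Aut}(\bar k/k)$.

*Step 1: descent of stable modules.* Let θ ∈ Γ and let X be a θ-stable $\bar\Lambda$-module. Write $X=\bar k\otimes_{k'}X'$ with k′/k finite, and let Y be X′ regarded as a Λ-module. Then
$$\bar Y=(\bar k\otimes_kk')\otimes_{k'}X'$$
has a finite filtration whose factors are twists of X, including X itself. Hence $\bar Y$ is θ-semistable, and so is Y.

It follows that X is a Jordan–Hölder factor, in the semistable category, of $\bar S$ for some θ-stable Λ-module S. Thus infinitely many θ-stable $\bar\Lambda$-modules yield infinitely many θ-stable Λ-modules.

We may therefore assume that, for each θ ∈ Γ, there are only finitely many θ-stable $\bar\Lambda$-modules of each dimension. We must show that Λ is E-finite.

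*Step 2: a rigid map over $\bar k$.* Fix $P_0,P_1$, and put $g=[P_0]-[P_1]$ and $V=\operatorname{Hom}(\bar P_1,\bar P_0)$. In this step, modules and dimensions are taken over $\bar k$.

Suppose that $f\in V$ and $M_f\notin\mathcal T_g$. Choose a nonzero quotient X of $M_f$ of least dimension with g(X) ≤ 0. Every proper nonzero quotient of X has positive g-value. So X is stable for the weight
$$(\dim X)\,g-g(X)\dim\ \in\Gamma.$$
Since $\dim X\le\dim\bar P_0$, only finitely many weights arise in this way, and hence only finitely many X.

For one such X, consider the variety of pairs (f, π) with $\pi:\bar P_0\to X$ surjective and πf = 0. For fixed π, the possible f form a vector space of dimension $\dim V-\hom(\bar P_1,X)$. The variety therefore has dimension at most $\dim V+g(X)\le\dim V$. Its projection to V has fibres of positive dimension at every point, because π can be rescaled. So the image of this projection is not dense.

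Consequently $M_f\in\mathcal T_g$ on a nonempty open subset of V.

Dually, if $N_f\notin\mathcal F_g$, a smallest nonzero submodule X of $N_f$ with g(X) ≥ 0 belongs to a finite list. The pairs (f, ι) with $\iota:X\to\nu\bar P_1$ injective and (νf)ι = 0 form a variety of dimension at most $\dim V-g(X)\le\dim V$. The same argument gives $N_f\in\mathcal F_g$ on a nonempty open subset. By (2), a general $f\in V$ is rigid.

*Step 3: a rigid map over k.* If k is infinite, the k-points of V are dense, so one of them is rigid.

Suppose that k is finite. A rigid f has an open orbit under the connected group $\operatorname{Aut}\bar P_0\times\operatorname{Aut}\bar P_1$, since the differential of the orbit map is surjective. The open orbit is unique, hence stable under Frobenius. By Lang's theorem it has a k-point.

In both cases this point is rigid over k, since Hom commutes with extension of scalars. ∎

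## 4. A large pair from infinitely many stable modules

The construction is modelled on torsion-free modules of rank one over tame hereditary algebras [Ri2].

**Proposition 4.1.** *Suppose that θ ∈ Γ and that $S_\lambda$ $(\lambda\in\mathbb N)$ are pairwise non-isomorphic θ-stable modules. Then Λ has a large pair.*

*Proof.* Put δ = −θ. It takes positive integer values on the nonzero modules of $\mathcal F_\theta$. Call $X\in\mathcal F_\theta$ *extendable* if $\operatorname{Ext}^1(S_\lambda,X)\ne0$ for infinitely many λ.

Extendable modules exist. Infinitely many $S_\lambda$ have a common simple quotient S. Let X be the kernel of one surjection $S_\mu\to S$. Then $X\in\mathcal F_\theta$, and $\operatorname{Hom}(S_\lambda,S)$ embeds in $\operatorname{Ext}^1(S_\lambda,X)$ for λ ≠ μ.

Now choose an extendable X with r = δ(X) minimal. Choose nonzero classes $\xi_\lambda\in\operatorname{Ext}^1(S_\lambda,X)$ for λ in an infinite set I. They define an extension
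$$0\to X\to X_I\to\bigoplus_{\lambda\in I}S_\lambda\to0.$$
For J ⊆ I, let $X_J\subseteq X_I$ be the preimage of $\bigoplus_{\lambda\in J}S_\lambda$.

*(a) For finite F ⊂ I, the module $X_F$ is extendable and $\delta(X_F)=r$.*

Suppose that $0\neq Y\subseteq X_F$ has θ(Y) ≥ 0. Both $Y\cap X$ and the image of Y in $\bigoplus_FS_\lambda$ have θ ≤ 0, so both have θ = 0. Hence $Y\cap X=0$, and Y maps isomorphically onto a nonzero semistable submodule of $\bigoplus_FS_\lambda$. That submodule contains some summand $S_\lambda$. This splits $\xi_\lambda$, a contradiction. So $X_F\in\mathcal F_\theta$.

For λ ∉ F we have $\operatorname{Hom}(S_\lambda,X_F/X)=0$, so $\operatorname{Ext}^1(S_\lambda,X)$ embeds in $\operatorname{Ext}^1(S_\lambda,X_F)$. The value of δ follows from additivity.

*(b) Every nonzero map $\varphi:X_J\to X_{J'}$ is injective.*

By taking unions, it suffices to treat finite J and J′. If the kernel and image were both nonzero, both would lie in $\mathcal F_\theta$ and have δ < r. Neither would be extendable, so neither would $X_J$. This contradicts (a).

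*(c) If such a φ exists, then $J\setminus J'$ is finite. If J = J′, then φ is invertible.*

Choose a finite F ⊆ J′ with $\varphi(X)\subseteq X_F$. The induced map $\bigoplus_JS_\lambda\to\bigoplus_{J'\setminus F}S_\lambda$ has no components between different indices. Hence $\varphi(X_{J\setminus J'})\subseteq X_F$, and (b) shows that $J\setminus J'$ is finite.

If J = J′, then $\varphi(X_G)\subseteq X_G$ for every finite G with F ⊆ G ⊆ J. These restrictions are injective, hence bijective. So φ is invertible.

Now take disjoint infinite sets J, J′ ⊂ I. By (c), $X_J$ and $X_{J'}$ are Hom-orthogonal bricks of countable dimension. For λ ∈ J, the exact sequence
$$0\to\operatorname{End}(S_\lambda)\to\operatorname{Hom}(X_J,S_\lambda)\to\operatorname{Hom}(X,S_\lambda)$$
shows that the division algebra $\operatorname{End}(X_J)$ has a nonzero finite-dimensional module. So it is finite-dimensional, and likewise for J′.

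Finally, consider the exact sequence
$$\operatorname{Hom}(X,X_{J'})\to\prod_{\lambda\in J}\operatorname{Ext}^1(S_\lambda,X_{J'})\to\operatorname{Ext}^1(X_J,X_{J'}).$$
As in (a), each factor of the product is nonzero, so the product has uncountable dimension. The first term has at most countable dimension. Hence the last term is infinite-dimensional. ∎

## 5. A large pair in the E-finite case

Throughout this section, **Λ is E-finite and τ-tilting infinite**.

Write each g ∈ Γ as $[P_0]-[P_1]$ with no common summand. Choose a rigid $f:P_1\to P_0$, and write $M_g,N_g$ for $M_f,N_f$. There is a constant $C_0$ with $\dim M_g\le C_0|g|$ for all g.

Let d be the product of the numbers dim End(S), where S runs through the isomorphism classes of simple modules.

**Lemma 5.1.** *If Z is stable for some real weight, then $\dim\operatorname{End}(Z)\le d$.*

*Proof.* Stability of Z imposes one rational linear equation and finitely many strict rational linear inequalities on the weight. So Z is g-stable for some g ∈ Γ.

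Let $\mathcal H$ be the heart consisting of the complexes A with $H^{-1}A\in\mathcal F_g$, $H^0A\in\overline{\mathcal T}_g$ and no other cohomology. For A in $\mathcal H$,
$$g(A)=g(H^0A)-g(H^{-1}A)\ge0,$$
with equality exactly when A is a g-semistable module. Hence subobjects and quotients of Z in $\mathcal H$ are semistable modules, and Z is simple in $\mathcal H$.

By (Q2), the simple objects of $\mathcal H$ give a basis of $K_0(\mathcal H)=K_0(\operatorname{mod}\Lambda)$. So the composition multiplicities [Z : S] have greatest common divisor 1.

Let $P_S$ be the projective cover of S. Since End(Z) is a division algebra, its dimension divides $\hom(P_S,Z)=[Z:S]\dim\operatorname{End}(S)$. It therefore divides d[Z : S] for every S, and so it divides d. ∎

By (Q1), **fix a weight θ outside the g-fan**, and put δ = −θ. Call a sequence $(Z_m)$ of nonzero modules in $\mathcal F_\theta$ a *null sequence* if $\delta(Z_m)\to0$.

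**Lemma 5.2.** *There is a constant C with the following property. For every $0<\varepsilon\le1$ there are $g_0,\dots,g_r\in\Gamma$ such that, with $W_\varepsilon=\bigoplus_iM_{g_i}$:*

1. *every quotient Q of any $M_{g_i}$ satisfies $\delta(Q)\le C\varepsilon$;*
2. *$W_\varepsilon\notin\overline{\mathcal T}_\theta$;*
3. *$\hom(W_\varepsilon,Z_m)\to\infty$ for every null sequence $(Z_m)$.*

*Proof.* Let $\Theta_0$ be the smallest subspace of Θ that contains θ and is spanned by elements of Γ. Put $r=\dim_{\mathbb R}\Theta_0$. By minimality, for every X in mod Λ,
$$\theta(X)=0\ \Longrightarrow\ \eta(X)=0\text{ for all }\eta\in\Theta_0.\tag{3}$$

By Kronecker's theorem, $\{q\theta:q\in\mathbb R,\ q\ge1\}$ is dense in the torus $\Theta_0/(\Theta_0\cap\Gamma)$. We can therefore find $g_0,\dots,g_r\in\Theta_0\cap\Gamma$ and $q_i\ge1$ such that the vectors $g_i-q_i\theta$ have norm less than ε and are the vertices of a simplex with 0 in its interior. It follows that
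$$\theta=\sum_ic_ig_i\qquad\text{with all }c_i>0.\tag{4}$$
By minimality of $\Theta_0$, the $g_i$ span it. So θ lies in the interior, relative to $\Theta_0$, of the cone they generate.

(1) We have $g_i(Q)\ge0$ by (2). Hence
$$q_i\delta(Q)\le(g_i-q_i\theta)(Q)\le\varepsilon\dim Q\le\varepsilon C_0\,q_i(|\theta|+1).$$
Take $C=C_0(|\theta|+1)$.

(2) Suppose that all $M_{g_i}$ lie in $\overline{\mathcal T}_\theta$. A nonzero quotient Q of $M_{g_i}$ has $g_i(Q)>0$. By (3), θ(Q) ≠ 0, so θ(Q) > 0. These quotients have only finitely many classes in $K_0$. So there is an open cone $U\subseteq\Theta_0$, containing θ and contained in the cone of the $g_i$, such that $M_{g_i}\in\mathcal T_h$ for all i and all h ∈ U.

Let $h,h'\in U\cap\Gamma$. Since $N_h\in\mathcal F_h$, we have $\operatorname{Hom}(M_{g_i},N_h)=0$. By (1), every submodule Y of $N_h$ satisfies $g_i(Y)\le0$ for all i, and hence h′(Y) ≤ 0. Thus $N_h\in\overline{\mathcal F}_{h'}$, and
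$$\operatorname{Hom}(M_{h'},N_h)=0.$$
But θ is a nonnegative combination of finitely many elements of $U\cap\Gamma$. So θ lies in the g-fan, a contradiction.

(3) Suppose that $\hom(W_\varepsilon,Z_m)$ is bounded along a subsequence. By (1), the integers $g_i(Z_m)$ are bounded above along it. By (4) and $\theta(Z_m)\to0$, they are also bounded below. So $\delta(Z_m)$ takes only finitely many values along the subsequence. These values are positive, which contradicts $\delta(Z_m)\to0$. ∎

As in [Se], we next pass to a torsion class that is maximal for a suitable property.

**Lemma 5.3.** *There is a torsion-free class $\mathcal F\subseteq\mathcal F_\theta$ in mod Λ such that:*

1. *$\mathcal F$ contains a null sequence;*
2. *$\hom(X,Z_m)\to\infty$ for every $0\ne X\in\mathcal F$ and every null sequence $(Z_m)$ in $\mathcal F$.*

*Proof.* Consider the torsion classes in mod Λ that contain $\overline{\mathcal T}_\theta$ and contain none of the modules $W_{1/j}$, j ≥ 1. By Lemma 5.2(2), $\overline{\mathcal T}_\theta$ is one of them. The collection is closed under unions of chains, so it has a maximal member $\mathcal T$. Let $\mathcal F$ be the corresponding torsion-free class.

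For each j, some summand $M_{g_i}$ of $W_{1/j}$ has a nonzero quotient Q in $\mathcal F$. By Lemma 5.2(1), $0<\delta(Q)\le C/j$. This proves (1).

Let $0\ne X\in\mathcal F$. By maximality, the torsion class generated by $\mathcal T$ and X contains some $W_{1/j}$. So $W_{1/j}$ has a finite filtration, say with s factors, each of which lies in $\mathcal T$ or is a quotient of X. Hence
$$\hom(W_{1/j},Z)\le s\cdot\hom(X,Z)\qquad\text{for all }Z\in\mathcal F.$$
Now apply Lemma 5.2(3). ∎

For t > 0, put $\delta_t=\delta+t\dim$. On $\mathcal F$ we have $\delta_t\ge t\dim$, so only finitely many values of $\delta_t$ lie below any given bound. Among the nonzero modules in $\mathcal F$ that minimise $\delta_t$, choose one of least dimension and call it Z(t).

**Lemma 5.4.**

1. *$\delta(Z(t))\to0$ as $t\to0$.*
2. *Every nonzero map from Z(t) to a module in $\mathcal F$ is injective.*
3. *If two submodules A, B of a module in $\mathcal F$ are isomorphic to Z(t) and $A\cap B\neq0$, then A = B.*
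4. *$\dim\operatorname{End}(Z(t))\le d$.*

*Proof.* Write Z = Z(t).

(1) For every $0\neq X\in\mathcal F$ we have $0<\delta(Z)\le\delta(X)+t\dim X$. By Lemma 5.3(1), δ(X) can be made arbitrarily small.

(2) A nonzero kernel has positive $\delta_t$. The image would then be a nonzero module in $\mathcal F$ with smaller $\delta_t$ than Z.

(3) The modules $A\cap B$ and $A+B$ are nonzero, lie in $\mathcal F$, and satisfy
$$\delta_t(A\cap B)+\delta_t(A+B)=2\delta_t(Z).$$
So both are minimisers. Minimality of dim Z gives $A=A\cap B=B$.

(4) Put $s=\delta_t(Z)/\dim Z>0$ and $\eta=s\dim-\delta_t$. Then η(Z) = 0. For $0\ne Y\subsetneq Z$ we have $\dim Y<\dim Z$ and $\delta_t(Y)\ge\delta_t(Z)$, so η(Y) < 0. Thus Z is η-stable, and Lemma 5.1 applies. ∎

**Proposition 5.5.** *Λ has a large pair.*

*Proof.* By Lemmas 5.3(2) and 5.4(1), we can choose $t_1>t_2>\cdots$ so that the modules $Z_l=Z(t_l)$ satisfy
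$$\hom(Z_l,Z_{l+1})>d^2.$$
Choose a nonzero map $u_l:Z_l\to Z_{l+1}$. The span of $\operatorname{End}(Z_{l+1})\,u_l\operatorname{End}(Z_l)$ has dimension at most $d^2$. Choose $v_l:Z_l\to Z_{l+1}$ outside this span. All these maps are injective by Lemma 5.4(2). Put
$$M=\varinjlim(Z_l,u_l),\qquad M'=\varinjlim(Z_l,v_l).$$
Both modules have at most countable dimension, and their finite-dimensional submodules lie in $\mathcal F$.

*Homomorphisms.* Let $A,B\in\{M,M'\}$, and let $A_l\subseteq A$ and $B_l\subseteq B$ be the canonical copies of $Z_l$. Let $\varphi:A\to B$ be nonzero, and choose j with $\varphi(A_j)\neq0$.

For every l ≥ j, the restriction of φ to $A_l$ is injective by Lemma 5.4(2). For large l, the submodules $\varphi(A_l)$ and $B_l$ are copies of $Z_l$ that both contain $\varphi(A_j)$. Lemma 5.4(3) gives
$$\varphi(A_l)=B_l\qquad\text{for all large }l.\tag{5}$$
In particular, φ is an isomorphism. So M and M′ are bricks.

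By (5), any finite-dimensional subspace of End(A) embeds by restriction in $\operatorname{End}(Z_l)$ for large l. Hence dim End(A) ≤ d.

An isomorphism M → M′ would, by (5), induce automorphisms $\varphi_l$ of $Z_l$ with $v_l=\varphi_{l+1}u_l\varphi_l^{-1}$ for large l. This contradicts the choice of $v_l$. So M and M′ are Hom-orthogonal.

*Extensions.* Put $H_l=\operatorname{Hom}(Z_l,M')$. These spaces are nonzero and have at most countable dimension. By Lemma 5.4(2), restriction along $u_l$ embeds $H_{l+1}$ in $H_l$. Moreover $\bigcap_lH_l=\operatorname{Hom}(M,M')=0$. Thus infinitely many quotients $H_l/H_{l+1}$ are nonzero, and
$$\varprojlim H_1/H_l\cong\prod_lH_l/H_{l+1}$$
has uncountable dimension.

The sequences $0\to H_l\to H_1\to H_1/H_l\to0$ give
$${\varprojlim}^1H_l\cong\bigl(\varprojlim H_1/H_l\bigr)/H_1,$$
which also has uncountable dimension. Finally, apply Hom(−, M′) to the telescope sequence $0\to\bigoplus Z_l\to\bigoplus Z_l\to M\to0$. This embeds ${\varprojlim}^1H_l$ in $\operatorname{Ext}^1(M,M')$. ∎

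## 6. From a large pair to full embeddings

**Lemma 6.1.** *Let M be a brick over any ring, and put $D=\operatorname{End}(M)^{\rm op}$. Then $M\otimes_D-$ is fully faithful on Mod D.*

*Proof.* Fix $0\ne x\in M$. Every nonzero component of a map $M\to M^{(J)}$ is invertible, and so is nonzero on x. Hence only finitely many components are nonzero. Thus $V\to\operatorname{Hom}(M,M\otimes_DV)$ is bijective for every D-module V. The claim follows by adjunction. ∎

The next proof uses Ringel's method of extensions between orthogonal bricks [Ri1, 1.5].

**Proposition 6.2.** *Suppose that Λ has a large pair (M, M′). Then there is a finite extension K/k such that, for every m, there is a fully faithful exact k-linear functor*
$$\operatorname{Mod}K\langle x_1,\dots,x_m\rangle\to\operatorname{Mod}\Lambda$$
*that preserves the dimension of infinite-dimensional modules.*

*Proof.* Put $D=\operatorname{End}(M)^{\rm op}$, $D'=\operatorname{End}(M')^{\rm op}$ and $E=\operatorname{Ext}^1(M,M')$.

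*Step 1: the field K.* The D–D′-bimodule E is an infinite-dimensional module over the finite-dimensional algebra $D\otimes_kD'^{\rm op}$. Its socle is infinite-dimensional, since E embeds in the injective hull of its socle. So for some simple bimodule N, the bimodule E contains $N^s$ for all s.

Duality over D′, written $(-)^\vee$, exchanges finite-dimensional D–D′-bimodules and D′–D-bimodules. Let C and C′ be the centres of D and D′. The algebra $C'\otimes_kC$ acts on the simple bimodule $N^\vee$ through a quotient field F. So $D'\otimes_kD^{\rm op}$ acts on $N^\vee$ through its quotient
$$\Delta=(D'\otimes_{C'}F)\otimes_F(D\otimes_CF)^{\rm op},$$
which is a central simple F-algebra.

Choose a finite extension K/F that splits both $D\otimes_CF$ and $D'\otimes_{C'}F$. Let n be a common multiple of their degrees. Both algebras then have unital F-algebra maps to $\operatorname{Mat}_n(K)$. This makes $\operatorname{Mat}_n(K)$ a Δ-module, hence a finite direct sum of copies of $N^\vee$.

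Put $B=\operatorname{Mat}_n(K)^{m+1}$. We can then fix a bimodule embedding $B^\vee\subseteq E$.

*Step 2: extensions.* Let $\mathcal C$ be the category of triples (V, V′, μ), where V is a D-module, V′ is a D′-module, and $\mu:B\otimes_DV\to V'$ is D′-linear. Such a μ corresponds to a D-linear map
$$V\to\operatorname{Hom}_{D'}(B,V')=B^\vee\otimes_{D'}V'\subseteq E\otimes_{D'}V'\hookrightarrow\operatorname{Ext}^1(M,M'\otimes_{D'}V').$$
The last map is the natural one. It is injective, as one sees by choosing a basis of V′ and applying the coordinate projections.

Since V is free, this map amounts to the class of an extension
$$0\to M'\otimes_{D'}V'\to G(V,V',\mu)\to M\otimes_DV\to0.$$
The assignment of this class to μ is injective, and natural in V and V′.

There are no nonzero maps in either direction between direct sums of copies of M and direct sums of copies of M′. So a map between two such middle terms induces maps on the end terms and is determined by them. By Lemma 6.1, the maps on the end terms come from a unique D-linear map α and a unique D′-linear map β. A pair (α, β) arises in this way exactly when it is compatible with the extension classes, that is, when it is a morphism in $\mathcal C$.

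Hence $G:\mathcal C\to\operatorname{Mod}\Lambda$ is a fully faithful k-linear functor. It is exact because the two end terms are exact functors.

*Step 3: the free algebra.* To a $K\langle x_1,\dots,x_m\rangle$-module U, assign $V=V'=U^n$ and
$$\mu\bigl((a_0,\dots,a_m)\otimes v\bigr)=a_0v+\sum_{i=1}^ma_ix_iv.$$
Here D and D′ act through $\operatorname{Mat}_n(K)$, and the $x_i$ act coordinatewise.

Let (α, β) be a morphism between two such triples. Then $\beta a_0=a_0\alpha$ for all $a_0\in\operatorname{Mat}_n(K)$. So α = β, and this map is the n-fold sum of a K-linear map. The remaining conditions say that this K-linear map commutes with the $x_i$.

The assignment is therefore a fully faithful exact functor to $\mathcal C$. Compose it with G. The assertion on dimensions holds because M and M′ are nonzero and have at most countable dimension. ∎

**Proof of Theorem A.** If Λ is not E-finite, Propositions 3.1 and 4.1 give a large pair. If Λ is E-finite, Proposition 5.5 gives one. Take K from Proposition 6.2.

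By (Q3), choose a K-vector space V with basis $(e_\alpha)_{\alpha<\kappa}$ and operators $p_1,\dots,p_{m-1}$ whose commutant is K. Let $(r_\alpha)_{\alpha<\kappa}$ generate R. For an R-module U, make $V\otimes_KU$ a $K\langle x_1,\dots,x_m\rangle$-module by setting
$$x_i=p_i\otimes1\quad(i<m),\qquad x_m(e_\alpha\otimes u)=e_\alpha\otimes r_\alpha u.$$

By Lemma 6.1, a K-linear map $V\otimes U\to V\otimes U'$ commuting with $x_1,\dots,x_{m-1}$ equals $1\otimes\varphi$ for a unique K-linear φ. It commutes with $x_m$ exactly when φ is R-linear. So $U\mapsto V\otimes_KU$ is fully faithful and exact. For U ≠ 0, its value has dimension max(κ, dim U). Composing with the functor of Proposition 6.2 gives Φ. ∎

**Proof of Corollary B.** Assume (1), and apply Theorem A to the free K-algebra on κ generators. Its modules of K-dimension one form a semibrick of size $|K|^\kappa=|k|^\kappa$, and each has endomorphism ring K. Their images prove (3), and hence (2).

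Applying Theorem A to the regular module of $R^{\rm op}$ proves (4).

Distinct subsets of a semibrick generate distinct torsion classes. Since (3) holds for all κ, this proves (5).

Conversely, let Λ be τ-tilting finite. Then all bricks are finite-dimensional [Se]. This excludes (2) and (3). It also excludes (4), because the field K(t) cannot then be an endomorphism ring. Finally, every torsion class in Mod Λ is generated by a finite-dimensional module [AMV], which excludes (5). ∎

## 7. Algebras with two simple modules

**Proposition 7.1.** *An E-finite algebra with two simple modules is τ-tilting finite.*

*Proof.* For each g ∈ Γ, choose a rigid map of class g, with associated modules $M_g,N_g$. We use the following known formulas (compare [Fe]), valid for X in mod Λ:
$$\hom(X,N_g)=\max_{X\twoheadrightarrow Q}\bigl(-g(Q)\bigr),\qquad\hom(M_g,X)=\max_{Y\subseteq X}g(Y).$$

To prove the first, note that (1) gives $-g(Q)\le\hom(Q,N_g)\le\hom(X,N_g)$. Now take the torsion pair generated by $M_g$, and let Q = X/tX be the torsion-free quotient. Then $\operatorname{Hom}(M_g,Q)=0$ and $\operatorname{Hom}(tX,N_g)=0$, so both inequalities are equalities. The second formula is dual.

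For g, h ∈ Γ, define the symmetric nonnegative integer
$$e(g,h)=\hom(M_h,N_g)+\hom(M_g,N_h)=\max_{M_h\twoheadrightarrow Q}\bigl(-g(Q)\bigr)+\max_{Y\subseteq N_h}g(Y).$$
By (2), every nonzero Q here has h(Q) ≥ 1, and every nonzero Y has h(Y) ≤ −1. So replacing g by g + h lowers each positive maximum and leaves each zero maximum at zero. Thus e(g, h) > 0 implies
$$e(g+h,h)<e(g,h),\qquad\text{and by symmetry}\qquad e(g,g+h)<e(g,h).$$

Let θ be any weight. Since Θ is a plane, θ lies in the cone generated by some pair g, h ∈ Γ. Choose such a pair with e(g, h) minimal. The cone of (g, h) is the union of the cones of (g + h, h) and (g, g + h), so minimality forces e(g, h) = 0. Thus θ lies in the g-fan, and (Q1) applies. ∎

We include the last step for completeness and claim no novelty for it.

**Lemma 7.2.** *Let k be algebraically closed and θ ∈ Γ. If there are pairwise non-isomorphic θ-stable modules $X_j$ $(j\in\mathbb N)$ of equal dimension, then Λ has a generic brick.*

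*Proof.* Fix a nonprincipal ultrafilter on ℕ. Let Ω be the ultrapower of k, and let G be the ultraproduct of the $X_j$. By Łoś's theorem, Ω is algebraically closed and G is a θ-stable module over $\Lambda_\Omega=\Omega\otimes_k\Lambda$, of finite Ω-dimension.

By the Nullstellensatz, extending an algebraically closed ground field does not change the set of dimension vectors of submodules of a module. Such extensions therefore preserve semistability, $\mathcal T_\theta$ and $\mathcal F_\theta$.

We claim that
$$\operatorname{Hom}_\Lambda(G,Y)=0\quad\text{for every }\Lambda_\Omega\text{-module }Y\in\mathcal F_\theta.\tag{6}$$
Put $T=\operatorname{Hom}_\Omega(Y,\Omega)\otimes_\Lambda G$, so that $\operatorname{Hom}_\Lambda(G,Y)=\operatorname{Hom}_\Omega(T,\Omega)$. The module T is finitely generated over the commutative ring $\Omega\otimes_k\Omega$. If T ≠ 0, it has a nonzero fibre at some residue field Ω′. The dual of that fibre is $\operatorname{Hom}_{\Lambda_{\Omega'}}(G',Y')$, where G′ and Y′ arise by extending scalars along the two embeddings Ω → Ω′. This space is zero, since G′ is semistable and $Y'\in\mathcal F_\theta$. This proves (6).

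The ring $\operatorname{End}_\Lambda(G)$ contains Ω, so G has finite length over it. Let J be its Jacobson radical. By Nakayama's lemma, JG is a proper $\Lambda_\Omega$-submodule of G, so it lies in $\mathcal F_\theta$. Every element of J maps G into JG, and (6) gives J = 0.

A module of finite endolength is a direct sum of modules of finite endolength with local endomorphism rings [CB, §4]. Let $G_0$ be one such summand of G. Its endomorphism ring is local and has zero radical, so $G_0$ is a brick.

Suppose that $G_0$ is finite-dimensional. For a Λ-module $Y\in\mathcal F_\theta$, applying (6) to $\Omega\otimes_kY$ gives $\operatorname{Hom}(G_0,Y)=0$. For a Λ-module $Y\in\mathcal T_\theta$, we have
$$\operatorname{Hom}_\Lambda(Y,G)=\operatorname{Hom}_{\Lambda_\Omega}(\Omega\otimes_kY,G)=0.$$
So $G_0$ is θ-semistable. Since $\operatorname{Hom}(G_0,G)\ne0$, Łoś's theorem gives $\operatorname{Hom}(G_0,X_j)\ne0$ for infinitely many j. Then $G_0$ has infinitely many stable composition factors, which is impossible. Hence $G_0$ is generic. ∎

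**Proof of Theorem C.** Combine Proposition 7.1, Proposition 3.1 and Lemma 7.2. ∎

## References

- [AIR] T. Adachi, O. Iyama, I. Reiten, *τ-tilting theory*, Compos. Math. 150 (2014).
- [AMV] L. Angeleri Hügel, F. Marks, J. Vitória, *A characterisation of τ-tilting finite algebras*, Contemp. Math. 730 (2019).
- [As] S. Asai, *The wall-chamber structures of the real Grothendieck groups*, Adv. Math. 381 (2021).
- [BKT] P. Baumann, J. Kamnitzer, P. Tingley, *Affine Mirković–Vilonen polytopes*, Publ. Math. IHÉS 120 (2014).
- [CB] W. Crawley-Boevey, *Modules of finite length over their endomorphism rings*, London Math. Soc. Lecture Note Ser. 168 (1992).
- [DIJ] L. Demonet, O. Iyama, G. Jasso, *τ-tilting finite algebras, bricks, and g-vectors*, Int. Math. Res. Not. (2019).
- [En] H. Enomoto, *Representation embeddings and the third Brauer–Thrall conjecture*, arXiv:2611.06325.
- [Fe] J. Fei, *Tropical F-polynomials and general presentations*, J. London Math. Soc. 107 (2023).
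- [GM] R. Göbel, W. May, *Four submodules suffice for realizing algebras over commutative rings*, J. Pure Appl. Algebra 65 (1990).
- [GS] R. Göbel, D. Simson, *Rigid families and endomorphism algebras of Kronecker modules*, Israel J. Math. 110 (1999).
- [Ki] A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. 45 (1994).
- [KY] S. Koenig, D. Yang, *Silting objects, simple-minded collections, t-structures and co-t-structures for finite-dimensional algebras*, Doc. Math. 19 (2014).
- [MP] K. Mousavand, C. Paquette, *A proof of the second brick-Brauer–Thrall conjecture for E-infinite algebras*, arXiv:2609.31417.
- [Ri1] C. M. Ringel, *Representations of K-species and bimodules*, J. Algebra 41 (1976).
- [Ri2] C. M. Ringel, *Infinite dimensional representations of finite dimensional hereditary algebras*, Symposia Math. 23 (1979).
- [Sc] K. Schlegel, *Infinite τ-tilting theory*, arXiv:2606.23297.
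- [Se] F. Sentieri, *A brick version of a theorem of Auslander*, arXiv:2011.09253.
- [Si] D. Simson, *On Corner type Endo-Wild algebras*, J. Pure Appl. Algebra 202 (2005).
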